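\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\GS}{GS}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\Id}{Id}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
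\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Steady Motion and the Threshold Energy\\ in Multi-Species Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best energy at which a spherical spin glass can sustain steady motion. By this we mean a path with small steps whose two-time overlap depends only on the time difference and relaxes, with absolutely continuous spectrum, to a limit $q$. The path may depend on the disorder in any way: we assume no equation of motion, no stability, and no bound on the cost of finding it. For every polynomial mixture without external field, with any number of species and with no convexity assumption, the answer is the ground state energy at self-overlap $q$ plus the algorithmic gain from $q$ to the full sphere. In particular, steady motion that forgets its past exists up to the algorithmic threshold and no further. For pure models this is the threshold $E_\infty$ found by counting critical points. In the pure $p$-spin model, steady motion at an energy $E$ beyond $E_\infty$ forces $q\geq((E-E_\infty)/(E_0-E_\infty))^{2/p}$, where $E_0$ is the ground state energy, and this is sharp.
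\end{abstract}

\noindent\emph{Keywords and phrases:} Spherical spin glasses, bipartite spin glasses, threshold energy, ergodicity breaking, disorder chaos, threshold saturation.

\tableofcontents

\section{Introduction}

\subsection{History and motivations.}

Counting the critical points of a pure spherical spin glass singles out two energies. One is the ground state energy $E_0$. The other is the threshold $E_\infty$, where the band of local optima ends. This was proved for one species by Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC}, and for bipartite models by McKenna \cite{McK}, who asked what the bipartite threshold means for dynamics.

The physics literature suggests a strong answer: the threshold is the last energy at which the system can keep moving. Relaxational dynamics age there \cite{CK}, for reasons that have been traced to the geometry of phase space \cite{KL}. If the system is weakly driven, it reaches a time-translation invariant state close to the threshold \cite{CKLP,BBK}. More recently, Kent-Dobias \cite{KD} found that persistent random walkers on a level set of a pure model remain ergodic up to the threshold in the limit of infinite persistence, and proposed this as a probe of the landscape. In each case the threshold is found by solving the equations of one particular dynamics. One would like to know whether some other dynamics could do better, or whether the landscape itself rules this out.

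The rigorous results closest to this question are about algorithms. Subag \cite{Sub21} introduced an algorithm that climbs the landscape along top eigenvectors of the Hessian. Huang and Sellke \cite{HS21,HS23} proved that no algorithm which is Lipschitz in the disorder beats the resulting energy $\ALG$, for any number of species, and that $\ALG=E_\infty$ for pure models. Sellke \cite{Sel} showed that low-temperature Langevin dynamics approaches this energy in pure single-species models. The upper bounds in these works rely on stability. They cover dynamics run for a bounded time from a start that is independent of the disorder. They do not cover steady states, which may take exponentially long to reach, or trajectories chosen with full knowledge of the landscape.

\subsection{Results.}

In this paper we drop all assumptions on how a trajectory is produced. We keep only the property that defines a steady state in mean-field theory, namely that the overlap between the positions at times $t$ and $t'$ is a deterministic function $C(t-t')$. The limit $q=C(\infty)$ measures how much of its past the trajectory remembers forever, and we assume that $C-q$ has a spectral density. Theorem \ref{thm:main} shows that the best energy of such a trajectory, in the limit of small steps, is exactly
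\[
    \GS(q)+\ALG(q).
\]
Here $\GS(q)$ is the ground state energy at self-overlap $q$, and $\ALG(q)$ is the energy that Subag's algorithm gains between self-overlap $q$ and the full sphere. For one species with mixture $\xi$, we have $\ALG(q)=\int_q^1\sqrt{\xi''}$.

At $q=0$, this characterizes the algorithmic threshold without mentioning algorithms: it is the best energy at which the landscape contains one stationary path that decorrelates. The obstruction of \cite{HS21,HS23} excludes densely branching trees of high-energy points, and a single path need not contain such a tree. For pure models we obtain an explicit tradeoff between energy and memory, which interpolates between $E_\infty$ and $E_0$; see Corollary \ref{cor:pure}.

Stationarity is essential to our proof. We do not determine the energy at which the level sets percolate along arbitrary paths; see Remark \ref{rem:restriction}.

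\subsection{Revealing a path from left to right.}

The upper bound comes from an inference problem. We draw a nearly optimal closed path at random, reveal its points in order through Gaussian noise, and follow the conditional mean of a point further ahead. This is a martingale in the ball. If its increments are small and spread over many directions, then a Taylor expansion bounds its final energy by $\ALG$. This is a version of the computations in \cite{AMS,HS23}.

Such martingales usually jump, because inference problems in spin glasses have first-order transitions. We show that translation invariance removes the jumps. The mechanism is related to threshold saturation in spatially coupled codes and mean-field chains \cite{KRU,HMU}, where a first-order transition is replaced by a moving front. Here no coupling is designed: the chain is the time axis of the path. We do not solve any fixed-point equations and do not use a Parisi formula.

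The main difficulty is to prevent the front from running away, so that a short piece of the path reveals all of it. For this we prove a disorder chaos estimate whose exponential rate is proportional to the length of the path. It combines Lata{\l}a's argument \cite[Section 1.4]{Tal} with the log-convexity under Gaussian noise used by Chatterjee \cite{Cha} and Eldan \cite{Eld}. We then localize the front by an entropy argument, modelled on the fact from ergodic theory that a process of completely positive entropy has a trivial remote past. We also use Subag's uniform concentration \cite{Sub18}, and overlap concentration in Bayesian inference as in \cite{Bar}. Transitive symmetry and the Brascamp--Lieb inequality, which enter this last step, have recently been used to study non-convex free energies \cite{BCHIM,CCM}.

Section \ref{sec:results} contains the definitions and statements, and Section \ref{sec:proofs} contains the proofs.

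\subsection*{Notations.}

We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms, $\|\cdot\|$ for the operator norm of a matrix or multilinear form, and $\|\cdot\|_F$ for the Frobenius norm. The entrywise product is $\odot$, and $\one=(1,\ldots,1)$. Conditional mutual information is $I(\cdot\,;\cdot\mid\cdot)$. ``With high probability'' means with probability tending to one as $N\to\infty$, all other parameters being fixed. The constant $K$ may change from line to line. It depends only on the model and on $q$.

\section{Main results}
\label{sec:results}

Fix a number $r\geq1$ of species, and write $N=N_1+\cdots+N_r$ with $N_s/N\to\lambda_s>0$. For $x=(x^1,\ldots,x^r)$ and $y=(y^1,\ldots,y^r)$ in $\R^N=\prod_s\R^{N_s}$, the overlap is the vector $R(x,y)=(\ip{x^s,y^s})_{s\leq r}$. For $q\in[0,1]^r$ let
\[
    S(q)=\{x\in\R^N:R(x,x)=q\}.
\]
The configuration space is the product of unit spheres $S(\one)$. Its convex hull is $\mc{B}=\bigcup_qS(q)$.

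Let $\xi(z)=\sum_kc_kz_1^{k_1}\cdots z_r^{k_r}$ be a nonzero polynomial with nonnegative coefficients and no constant or linear terms. The Hamiltonian is
\[
    H(x)=\sqrt N\ip{G,\psi(x)},\qquad \psi(x)=\bigoplus_k\sqrt{c_k}\,(x^1)^{\otimes k_1}\otimes\cdots\otimes(x^r)^{\otimes k_r},
\]
where $G$ is a standard Gaussian vector. Thus $\E[H(x)H(y)]=N\xi(R(x,y))$, and the law of $H$ is invariant under $\mc{O}=\prod_sO(N_s)$. Bipartite models have $r=2$. We study large values of $H$; since $H$ and $-H$ have the same law, this is equivalent to the convention of \cite{ABC,McK}.

The ground state energy at self-overlap $q$ is
\[
    \GS(q)=\limsup_{N\to\infty}\frac1N\E\max_{S(q)}H.
\]
This is in fact a limit, by the work of Chen and Mourrat \cite{CM}, but we will not need that. For $q\in[0,1]^r$ and $d\in[0,\infty)^r$, define
\[
    g(q,d)=\sum_{s=1}^r\Big(\lambda_sd_s\sum_{s'=1}^r\partial_s\partial_{s'}\xi(q)\,d_{s'}\Big)^{1/2},\qquad
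    \ALG(q)=\sup_\Phi\int_0^1g(\Phi(t),\Phi'(t))\diff t,
\]
where the supremum is over Lipschitz, coordinatewise nondecreasing paths with $\Phi(0)=q$ and $\Phi(1)=\one$. The number $\ALG(0)$ is the algorithmic threshold of \cite{HS23}.

\begin{defn}
\label{defn:steady}
For $q\in[0,1)^r$ and $\delta>0$, let $\mc{C}(q,\delta)$ be the set of functions $C:\Z\to\R^r$ of the form
\[
    C_s(k)=q_s+\frac1{2\pi}\int_{-\pi}^\pi\cos(k\theta)f_s(\theta)\diff\theta,
\]
with each $f_s$ even, nonnegative and integrable, such that $C(0)=\one$ and $2|\one-C(1)|_1\leq\delta^2$. A \emph{$C$-path} of length $n$ is a tuple $(x_1,\ldots,x_n)$ with $R(x_t,x_{t'})=C(t-t')$ for all $t,t'$. Set
\[
    \mc{E}_n(C)=\limsup_{N\to\infty}\E\max_{C\textup{-paths}}\frac1{nN}\sum_{t=1}^nH(x_t),\qquad \mc{E}(C)=\lim_{n\to\infty}\mc{E}_n(C).
\]
\end{defn}

The last limit exists because $n\mc{E}_n(C)$ is subadditive. A $C$-path lies in $S(\one)$ and has steps of length at most $\delta$, and $C(k)\to q$ by the Riemann--Lebesgue lemma. A positive definite sequence has the required spectral density whenever $C-q$ is square-summable. No rate of decay is assumed.

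\subsection{Results.}

\begin{thm}
\label{thm:main}
Fix $q\in[0,1)^r$.
\begin{enumerate}
\item[(a)] There is $K=K(\xi,\lambda,q)$ such that, for every $\delta>0$ and every $C\in\mc{C}(q,\delta)$,
\[
    \mc{E}(C)\leq\GS(q)+\ALG(q)+K\sqrt\delta.
\]
\item[(b)] For all $\delta,\epsilon>0$ there is $C\in\mc{C}(q,\delta)$ such that, for every $n$, with high probability some $C$-path of length $n$ satisfies
\[
    \min_{t\leq n}H(x_t)\geq\max_{S(q)}H+N(\ALG(q)-\epsilon).
\]
\end{enumerate}
Consequently,
\begin{equation}
\label{eqn:main}
    \lim_{\delta\downarrow0}\ \sup_{C\in\mc{C}(q,\delta)}\mc{E}(C)=\GS(q)+\ALG(q).
\end{equation}
\end{thm}

The upper bound is for the average energy along the path, and the lower bound is for its worst point. Since the theorem is about the landscape, it applies to all dynamics at once.

\begin{cor}
\label{cor:dynamics}
Let $(X_N(t))_{t\geq0}$ be processes in $S(\one)$, coupled with $H$ in any way. Suppose that for all $t,t'\geq0$ we have, in probability,
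\[
    R(X_N(t),X_N(t'))\to C(t-t')\quad\text{and}\quad\frac1NH(X_N(t))\to E,
\]
where $C$ and $E$ are deterministic. Suppose that, for some $q\in[0,1)^r$, each $C_s-q_s$ is the Fourier transform of a nonnegative integrable function on $\R$. Then $E\leq\GS(q)+\ALG(q)$. In particular, if $q=0$ then $E\leq\ALG(0)$.
\end{cor}

We call the model \emph{pure} if $\xi(z)=\prod_sz_s^{p_s}$ with all $p_s\geq1$, and then we write $E_0=\GS(\one)$ and $E_\infty=\ALG(0)$. By \cite{HS23}, this $E_\infty$ agrees with the threshold obtained from the Kac--Rice formula. For example, it equals $2\sqrt{(p-1)/p}$ for the $p$-spin model.

\begin{cor}
\label{cor:pure}
For a pure model and any $\theta\in[0,1)$,
\[
    \sup\big\{\GS(q)+\ALG(q):q\in[0,1)^r,\ \xi(q)=\theta^2\big\}=E_\infty+\theta(E_0-E_\infty).
\]
In particular, for the single-species $p$-spin model with $p\geq3$, the right side of \eqref{eqn:main} equals $E_\infty+q^{p/2}(E_0-E_\infty)$, and every process as in Corollary \ref{cor:dynamics} with $E>E_\infty$ has
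\[
    q\geq\Big(\frac{E-E_\infty}{E_0-E_\infty}\Big)^{2/p}.
\]
\end{cor}

\begin{rem}
\label{rem:jumps}
The small steps matter. For $C(k)=\one_{k=0}$ in every species, a $C$-path is an orthogonal family, and $\mc{E}(C)=\GS(\one)$; see the end of Section \ref{subsec:chaos}. So a stationary sequence with large jumps can decorrelate while staying at the ground state energy.
\end{rem}

\section{Proofs}
\label{sec:proofs}

\subsection{Discussion of proof techniques for one species.}

This subsection is informal and is not used later. Take $r=1$ and $q=0$. At every point $m$ with $|m|^2=z$, all but a few eigenvalues of $\nabla^2H(m)/N$ are at most about $2\sqrt{\xi''(z)}$. A small martingale increment $\Delta$ that is spread over many directions gains nothing from the gradient or from these few eigenvalues. So it gains at most about $\sqrt{\xi''(z)}|\Delta|^2$, and a martingale made of such increments gains at most about $\int_0^1\sqrt{\xi''}$.

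Now take a random path with a shift-invariant law. Let $\varphi(k,j)$ be the squared norm of the conditional mean of $x_{k+j}$, given $H$ and noisy versions of $x_1,\ldots,x_k$. For a fixed target, one more observation changes $\varphi(k,j)$ into $\varphi(k+1,j-1)$. Changing $j$ by one has an effect of at most $2\delta$, since neighboring points of the path are close. The effects of changing $k$ telescope. Averaged over the targets $1,\ldots,\ell$, they sum to at most $\ell^{-1}\sum_{j\leq\ell}\varphi(\ell,j)$. Thus we need a scale $\ell$ at which a block of the path says little about the next block. Disorder chaos will provide one.

\subsection{Preliminaries on Gram matrices, Hessians, and martingales.}

Let $\kappa=N^{-1}\max_{0\leq j\leq3}\sup_{\mc{B}}\|\nabla^jH\|$. The operator norm of a standard Gaussian tensor of fixed order has mean $O(\sqrt N)$ and is $1$-Lipschitz in the entries. Hence there is a constant $K_0$ with
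\begin{equation}
\label{eqn:kappa}
    \E[(1+\kappa)\one_{\kappa>K_0}]\to0.
\end{equation}
All normalized energies below are bounded by a multiple of $\kappa$. So \eqref{eqn:kappa} turns bounds that hold with high probability into bounds in expectation, and we do this without comment.

\begin{lem}
\label{lem:gram}
Let $x_1,\ldots,x_k\in\R^M$ have Gram matrix $Q$, where $M\geq2k$. Every positive semidefinite matrix of size at most $2k$ with upper left block $Q$ is the Gram matrix of an extension of this tuple. In particular, for every positive semidefinite $k\times k$ matrix $Q'$ there is a tuple $(x_i')$ with Gram matrix $Q'$ and $\sum_i|x_i-x_i'|^2=\|\sqrt Q-\sqrt{Q'}\|_F^2$.
\end{lem}
\begin{proof}
Realize the larger matrix by vectors in $\R^M$, and apply an orthogonal map taking the first $k$ of them to $x_1,\ldots,x_k$. For the second claim, use the joint Gram matrix of the columns of $\sqrt Q$ and $\sqrt{Q'}$.
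\end{proof}

We always apply this lemma one species at a time. The next lemma is the uniform concentration principle of \cite{Sub18}.

\begin{lem}
\label{lem:uniform}
For all $\epsilon,\Lambda>0$ there is $v>0$ with the following property. For each $m\in S(q)$, let $F(m)$ be the maximum of a centered Gaussian process with variances at most $v/N$. Suppose that $\E F(m)$ does not depend on $m$, and that $|F(m)-F(m')|\leq\Lambda\kappa|m-m'|$. Then $\sup_m|F(m)-\E F(m)|\leq\epsilon$ with high probability.
\end{lem}
\begin{proof}
The set $S(q)$ has an $\epsilon/(2\Lambda K_0)$-net with at most $(1+4\sqrt r\Lambda K_0/\epsilon)^N$ points. At each of them, a deviation of $\epsilon/2$ has probability at most $2e^{-N\epsilon^2/(8v)}$. Take a union bound and use \eqref{eqn:kappa}.
\end{proof}

To check the Lipschitz hypothesis, we will use that for $m,m'\in S(q)$ there is $O\in\mc{O}$ with
\begin{equation}
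\label{eqn:rotate}
    Om=m',\qquad\|O-\Id\|\leq|m-m'|\max_{s:q_s>0}q_s^{-1/2}.
\end{equation}

We quote one result about spin glasses. It is \cite[Lemma 3.4]{HS23} with zero external field, written in our normalization. If the mixture is a homogeneous quadratic $\eta$, with Hamiltonian $H^\eta$, then for every fixed $k$,
\begin{equation}
\label{eqn:quadratic}
    \lim_{N\to\infty}\E\max\Big\{\frac1{kN}\sum_{i=1}^kH^\eta(v_i):R(v_i,v_j)=\one_{i=j}\one\Big\}=\sum_{s=1}^r\sqrt{\lambda_s\partial_s\eta(\one)}.
\end{equation}

\begin{lem}
\label{lem:hessian}
Fix $q,d\in[0,1]^r$ and $\epsilon>0$. For $m\in S(q)$ let
\[
    \Gamma_k(m)=\max\Big\{\frac1{2kN}\sum_{i=1}^k\ip{v_i,\nabla^2H(m)v_i}:R(v_i,v_j)=\one_{i=j}d,\ R(v_i,m)=0\Big\}.
\]
\begin{enumerate}
\item[(i)] For every large enough $k$, with high probability $\sup_{m\in S(q)}|\Gamma_k(m)-g(q,d)|\leq\epsilon$.
\item[(ii)] For every fixed $D$, the following holds with high probability. For all $m\in S(q)$ and all $w_1,\ldots,w_D\in\R^N$, there is $v\in S(d)$ with $R(v,w_i)=0$ for all $i$ and $\ip{v,\nabla^2H(m)v}\geq2N(g(q,d)-\epsilon)$.
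\end{enumerate}
\end{lem}
\begin{proof}
Fix $m$. On the subspace $\{v:R(v,m)=0\}$, the process $H(m+v)$ has covariance $N\xi(q+R(v,v'))$. Its quadratic part $\frac12\ip{v,\nabla^2H(m)v}$ on $S(d)$ is therefore, after rescaling, a model with mixture
\[
    \eta(z)=\frac12\sum_{s,s'}\partial_s\partial_{s'}\xi(q)\,d_sd_{s'}z_sz_{s'}.
\]
At most one dimension per species is lost, so \eqref{eqn:quadratic} gives $\E\Gamma_k(m)\to g(q,d)$. The process maximized in $\Gamma_k(m)$ has variance $\eta(\one)/(kN)$. By \eqref{eqn:rotate}, $\Gamma_k$ is $\Lambda\kappa$-Lipschitz with $\Lambda$ independent of $k$. Lemma \ref{lem:uniform} proves (i).

For (ii), apply (i) with $\epsilon/2$ and take an optimal tuple $(v_i)$. Let $P$ be the orthogonal projection onto $\prod_s\operatorname{span}(w_1^s,\ldots,w_D^s)$. Then $\sum_i|Pv_i|^2\leq rD$, so $|Pv_i|\leq k^{-1/4}$ for all but $rD\sqrt k$ indices. On $\{\kappa\leq K_0\}$, discarding these indices changes the average by $O(k^{-1/2})$. Take the best remaining $v_i$, apply $\Id-P$, and rescale each species to return to $S(d)$. This changes its value by $O(k^{-1/4})$. Now take $k$ large.
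\end{proof}

\begin{lem}
\label{lem:martingale}
Fix $J$. Along a sequence of $N$, let $\mc{F}_0\subset\cdots\subset\mc{F}_J$ be $\sigma$-fields, with $H$ measurable for $\mc{F}_0$. Let $x\in S(\one)$ be measurable for $\mc{F}_J$, and put $M_j=\E[x\mid\mc{F}_j]$. Suppose that for all $j$ and $s$,
\[
    \E\|\Cov(x^s\mid\mc{F}_j)\|\to0\quad\text{and}\quad R(M_j,M_j)\to q^{(j)}\text{ in probability},
\]
with $q^{(j)}$ deterministic. If $|q^{(0)}|_1\leq\omega$ and $|q^{(j+1)}-q^{(j)}|_1\leq\omega$ for all $j<J$, then
\[
    \limsup\frac1N\E H(x)\leq\ALG(0)+(r+1)K_0\sqrt\omega.
\]
\end{lem}
\begin{proof}
Fix $j<J$, and write $\Delta=M_{j+1}-M_j$ and $d^{(j)}=q^{(j+1)}-q^{(j)}$. Let $\Delta_1,\ldots,\Delta_k$ be conditionally independent copies of $\Delta$ given $\mc{F}_j$. We have $\Cov(\Delta^s\mid\mc{F}_j)\leq\Cov(x^s\mid\mc{F}_j)$ as quadratic forms. Hence $R(\Delta_i,M_j)\to0$ and $R(\Delta_i,\Delta_{i'})\to0$ in $L^2$ for $i\neq i'$. Expanding $R(M_{j+1},M_{j+1})$ then shows that $R(\Delta_i,\Delta_i)\to d^{(j)}$ in probability. In particular $d^{(j)}\geq0$.

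By Lemma \ref{lem:gram}, the tuple $(M_j,\Delta_1,\ldots,\Delta_k)$ is within $o(1)$, in probability, of a tuple $(m,v_1,\ldots,v_k)$ satisfying the constraints of Lemma \ref{lem:hessian} for $(q^{(j)},d^{(j)})$. Part (i) of that lemma, with $k$ arbitrarily large, gives
\[
    \limsup\frac1{2N}\E\ip{\Delta,\nabla^2H(M_j)\Delta}\leq g(q^{(j)},d^{(j)}).
\]
Also $\E\ip{\nabla H(M_j),\Delta}=0$. By Taylor's theorem on the convex set $\mc{B}$, and since $|H(M_0)|\leq\kappa N|M_0|$,
\[
    \limsup\frac1N\E H(x)\leq K_0\sqrt\omega+\sum_{j<J}\Big(g(q^{(j)},d^{(j)})+K_0|d^{(j)}|_1^{3/2}\Big).
\]
The last terms sum to at most $rK_0\sqrt\omega$. The function $g$ is nondecreasing in its first argument and homogeneous of degree one in its second. So $\sum_jg(q^{(j)},d^{(j)})$ is at most the integral of $g$ along the polygon through $0,q^{(0)},\ldots,q^{(J)}=\one$, which is at most $\ALG(0)$.
\end{proof}

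\subsection{Proof of the lower bound.}

We run Subag's algorithm \cite{Sub21} and keep renewing each of its increments. Later increments are renewed much faster than earlier ones.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The function $g(z,d)$ is concave and homogeneous in $d$, and $|g(z,d)-g(z',d)|\leq K|z-z'|^{1/2}|d|_1$. By finely subdividing a nearly optimal path $\Phi$, we therefore find $q=q^{(0)}\leq\cdots\leq q^{(J)}=\one$ such that the increments $d_j=q^{(j)}-q^{(j-1)}$ and the numbers $g_j=g(q^{(j-1)},d_j)$ satisfy
\[
    \sum_{j=1}^Jg_j\geq\ALG(q)-\epsilon,\qquad|d_j|_1\leq\epsilon^2.
\]
Choose integers $L_1\geq\cdots\geq L_J\geq2r/\delta^2$ with $L_j^2/\sqrt{L_{j-1}}\leq\epsilon/J$ for $j\geq2$, and set
\[
    C(k)=q+\sum_{j=1}^J\Big(1-\frac{|k|}{L_j}\Big)_+d_j.
\]
The spectral densities are combinations of Fej\'er kernels, so $C\in\mc{C}(q,\delta)$.

Fix $n$. Let $m$ maximize $H$ on $S(q)$, and put $z_0(t)=m$ for all $t$. For $j=1,\ldots,J$ and $1-\sum_{j'>j}L_{j'}\leq t\leq n$, we will define
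\[
    z_j(t)=z_{j-1}(t)+y_j(t),\qquad y_j(t)=L_j^{-1/2}\sum_{t-L_j<i\leq t}v_{j,i}.
\]
We choose the vectors $v_{j,i}\in S(d_j)$ in lexicographic order of $(j,i)$, by applying Lemma \ref{lem:hessian}(ii) at the point $z=z_{j-1}(i)\in S(q^{(j-1)})$. We require
\[
    \ip{v_{j,i},\nabla^2H(z)v_{j,i}}\geq2N(g_j-\epsilon/J).
\]
We also require $v_{j,i}$ to have zero overlap with $m$, with $\nabla H(z)$, and with $v$ and $\nabla^2H(z)v$ for every previously chosen $v$. The number of constraints does not depend on $N$, so with high probability all these choices are possible and $\kappa\leq K_0$. By orthogonality, $(z_J(t))_{1\leq t\leq n}$ is a $C$-path.

For $j\geq2$ and $t-L_j<i\leq t$, we have $|z_{j-1}(i)-z_{j-1}(t)|\leq L_j\sqrt{2r/L_{j-1}}$. For $j=1$ this distance is zero. Expand $H(z_j(t))$ to second order about $z_{j-1}(t)$. In the linear term for $v_{j,i}$, and in the quadratic term for each pair $v_{j,i},v_{j,i'}$ with $i'\leq i$, move the base point to $z_{j-1}(i)$. The total error from these moves is at most $KN\epsilon/J$, by the choice of the $L_j$. Afterwards the linear and off-diagonal terms vanish. Hence
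\[
    \frac1N\big(H(z_j(t))-H(z_{j-1}(t))\big)\geq g_j-\frac{K\epsilon}J-K_0|d_j|_1^{3/2}.
\]
Summing over $j$ gives $H(z_J(t))\geq H(m)+N(\ALG(q)-K\epsilon)$ for every $1\leq t\leq n$.
\end{proof}

\subsection{A Gibbs measure on closed paths, and disorder chaos.}
\label{subsec:chaos}

To have an exact shift symmetry, we work with closed paths. A \emph{filter} is a real array $a=(a_j^s)_{s\leq r,|j|\leq L}$ with $\sum_j(a_j^s)^2=1$ for each $s$. We extend it by zero, and put
\[
    A=\max_s\sum_j|a_j^s|,\qquad\delta_a^2=\sum_{s,j}(a_{j+1}^s-a_j^s)^2.
\]
For $n>2L$, let $\mc{U}$ be the set of frames $u=(u_t)_{t\in\Z/n\Z}$ with $R(u_t,u_{t'})=\one_{t=t'}\one$. The group $\mc{O}$ acts transitively on $\mc{U}$, and $\diff u$ denotes the invariant probability measure. Define
\[
    x_t^s(u)=\sum_ja_j^su_{t-j}^s,\qquad\mc{H}_G(u)=\sum_{t\in\Z/n\Z}H(x_t(u)).
\]
Then $x_t(u)\in S(\one)$, and $|x_{t+1}(u)-x_t(u)|=\delta_a$ if $n>2L+1$. For $\beta>0$ let
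\[
    \pi_G(\diff u)=\mc{Z}(G)^{-1}e^{\beta\mc{H}_G(u)}\diff u
\]
be the Gibbs probability measure. Fix $\rho\in(0,1)$ and write $G=\rho G'+\sqrt{1-\rho^2}\,G''$, with $G',G''$ independent standard Gaussians. \emph{From now on $u$ is drawn from $\pi_{G'}$}, independently of $G''$. We write $x_t=x_t(u)$, and $\mu_G$ for the conditional law of $u$ given $G$. The law of $(G,u)$ is invariant under cyclic shifts of $u$, and under the joint action of $\mc{O}$.

\begin{lem}
\label{lem:gibbs}
Let $\epsilon\in(0,1)$, $\rho=1-\epsilon$ and $\beta=\epsilon^{-1}\log(3\sqrt rA/\epsilon)$. For every $n$ and $t$, and all large $N$,
\[
    \frac1{nN}\E\max_{\mc{U}}\mc{H}_G\leq\frac1N\E H(x_t)+K\epsilon.
\]
\end{lem}
\begin{proof}
The set $\mc{U}$ lies in a sphere of radius $\sqrt{rn}$ in $\R^{nN}$. By a covering bound and transitivity, every ball of radius $\epsilon\sqrt n/A$ centered in $\mc{U}$ has measure at least $(\epsilon/(3\sqrt rA))^{nN}$. On such a ball, $\mc{H}_G$ is within $\kappa\epsilon nN$ of its value at the center. By convexity in $\beta$,
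\[
    \int\mc{H}_G\diff\pi_G\geq\beta^{-1}\log\mc{Z}(G)\geq\max\mc{H}_G-(\kappa+1)\epsilon nN.
\]
Apply this to $G'$. By shift invariance, $n\E H(x_t)=\E\mc{H}_G(u)=\rho\,\E\mc{H}_{G'}(u)$, and the claim follows.
\end{proof}

For $u,u'\in\mc{U}$, let $P_s$ be the $n\times n$ matrix with entries $\ip{u_t^s,u_{t'}'^s}$, and set
\[
    D(u,u')=\sum_s\|P_s\|_F^2,\qquad Q(u,u')=\frac{D(u,u')}{rn}\in[0,1].
\]
The matrix with entries $\ip{x_t^s(u),x_{t'}^s(u')}$ is $T_sP_sT_s^T$, where $T_s$ is a circulant with $\|T_s\|\leq A$. Since $|\xi(z)|\leq\xi(\one)|z|^2$ on $[-1,1]^r$, the covariance kernel $\Xi(u,u')=\sum_{t,t'}\xi(R(x_t(u),x_{t'}(u')))$ and the equal-time overlaps satisfy
\begin{equation}
\label{eqn:kernel}
    |\Xi(u,u')|\leq\xi(\one)A^4D(u,u'),\qquad\frac1n\sum_t\ip{x_t(u),x_t(u')}\leq rA^2\sqrt{Q(u,u')}.
\end{equation}
In the next two lemmas, the point is that $c$ and $c_*$ do not depend on $n$.

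\begin{lem}
\label{lem:chaos}
Fix $a,\beta,\rho$ and $y>0$. There is $c>0$ with the following property. For every $n>2L$ there is $B_n<\infty$ such that, for all large $N$,
\[
    \E\,\mu_G^{\otimes2}(Q\geq y)\leq B_ne^{-cnN}.
\]
\end{lem}
\begin{proof}
For $\varrho\in[0,1]$, let $G_1,G_2$ be standard Gaussians with cross-covariance $\varrho\Id$. Write $\E_\varrho$ and $\P_\varrho$ for expectation and probability when $(u,u')$ is drawn from $\pi_{G_1}\otimes\pi_{G_2}$. We must bound $\P_{\rho^2}(Q\geq y)$.

\emph{Step 1: Independent disorders.} Under $\P_0$, the frames are independent and uniform. Given $u$, the quantity $\|P_s\|_F$ is a $1$-Lipschitz function of a Haar element of $SO(N_s)$, with second moment $n^2/N_s$. By concentration of measure on $SO(N_s)$ \cite[Section 4.4]{AGZ}, there is $\theta_0>0$ depending only on $\lambda$ such that $\E_0e^{2\theta_0ND}\leq B_n$ for all large $N$.

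\emph{Step 2: Weakly correlated disorders.} Let $h(\varrho,\theta)=\E_\varrho e^{\theta ND}$ for $\theta\geq0$. Let $(v,v')$ be a second sample from $\pi_{G_1}\otimes\pi_{G_2}$. Gaussian integration by parts gives
\[
    \partial_\varrho h=\beta^2N\,\E_\varrho\Big[e^{\theta ND(u,u')}\big(\Xi(u,u')-\Xi(u,v')-\Xi(v,u')+\Xi(v,v')\big)\Big].
\]
The four pairs on the right have the same law. If $X,X'\geq0$ have the same law, then $\E[e^XX']\leq\E[e^XX]$, by H\"older's inequality applied to each term of the exponential series. So \eqref{eqn:kernel} gives $\partial_\varrho h\leq\Lambda\partial_\theta h$, with $\Lambda=4\beta^2\xi(\one)A^4$. Thus $h(\varrho,2\theta_0-\Lambda\varrho)$ is nonincreasing in $\varrho$ up to $\varrho_0=\min(\rho^2,\theta_0/\Lambda)$, and $h(\varrho_0,\theta_0)\leq B_n$. For every integer $k\geq1$, it follows that
\begin{equation}
\label{eqn:moments}
    \E_{\varrho_0}Q^k\leq B_n\Big(\frac k{\theta_0nN}\Big)^k.
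\end{equation}

\emph{Step 3: Log-convexity.} The number $\|P_s\|_F^2$ is the Frobenius inner product of the projections onto the spans of the two frames in species $s$. So $Q$ is a positive semidefinite kernel with $Q(u,u)=1$, and $Q^k(u,u')=\ip{V(u),V(u')}$ for some unit vectors $V(u)$. Expanding $G\mapsto\int V\diff\pi_G$ in Hermite polynomials gives $\E_\varrho Q^k=\sum_{j\geq0}w_j\varrho^j$, with $w_j\geq0$ and $\sum_jw_j\leq1$. Write $\rho^2=\varrho_0^\alpha$, where $\alpha\in(0,1]$. Jensen's inequality gives $\E_{\rho^2}Q^k\leq(\E_{\varrho_0}Q^k)^\alpha$. By \eqref{eqn:moments},
\[
    \P_{\rho^2}(Q\geq y)\leq B_n\Big(\frac1y\Big(\frac k{\theta_0nN}\Big)^\alpha\Big)^k.
\]
Choose $c$ with $(c/\theta_0)^\alpha=y/e$, take $k=\lfloor cnN\rfloor$, and enlarge $B_n$ by a factor $e$.
\end{proof}

\begin{lem}
\label{lem:information}
Fix $a,\beta,\rho$ and $\epsilon>0$. There is $c_*>0$ such that, for every $n>2L$ and all large $N$, every random variable $W$ with $I(u;W\mid G)\leq c_*nN$ satisfies
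\[
    \frac1n\sum_t\E\big|\E[x_t\mid G,W]\big|^2\leq\epsilon^2.
\]
\end{lem}
\begin{proof}
Let $\P^*$ be the law of $(G,W,u,u')$ when $u,u'$ are independent samples from the conditional law of $u$ given $(G,W)$. Its relative entropy with respect to the law under which $u,u'$ are instead drawn from $\mu_G$ is $2I(u;W\mid G)$. Take $y$ with $rA^2\sqrt y=\epsilon^2/2$. The entropy inequality for events and Lemma \ref{lem:chaos} give, for large $N$,
\[
    \P^*(Q\geq y)\leq\frac{2c_*nN+\log2}{cnN-\log B_n}\leq\frac{3c_*}c.
\]
The quantity to be bounded equals $n^{-1}\E^*\sum_t\ip{x_t(u),x_t(u')}$. By \eqref{eqn:kernel} it is at most $rA^2(\sqrt y+3c_*/c)$. Choose $c_*$ small.
\end{proof}

Remark \ref{rem:jumps} follows from the case $L=0$ and $n=1$. Any fixed number of independent samples from $\mu_G$ are nearly optimal by Lemma \ref{lem:gibbs} and nearly orthogonal by Lemma \ref{lem:chaos}. Lemma \ref{lem:gram} makes them exactly orthogonal.

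\subsection{Concentration of conditional means.}

In this subsection $a,\beta,\rho$ and $n$ are fixed. For an array $\sigma=(\sigma_{t,s})$ of positive numbers, let $\mc{F}^\sigma$ be generated by $G$ and the observations
\[
    \sqrt{N\sigma_{t,s}}\,x_t^s+Z_t^s\qquad(t\in\Z/n\Z,\ s\leq r),
\]
where the $Z_t^s\in\R^{N_s}$ are independent standard Gaussians. Put $\phi_{t,s}^N(\sigma)=\E|\E[x_t^s\mid\mc{F}^\sigma]|^2$. This is nondecreasing in each entry of $\sigma$, since a weaker observation can be obtained from a stronger one by adding noise and rescaling. We write $\sigma+h$ for the array with entries $\sigma_{t,s}+h$.

\begin{lem}
\label{lem:concentration}
Suppose that, along a sequence of $N$,
\begin{equation}
\label{eqn:regular}
    \lim_{h\downarrow0}\limsup_N\big(\phi_{t,s}^N(\sigma+h)-\phi_{t,s}^N(\sigma-h)\big)=0.
\end{equation}
Then $m=\E[x_t^s\mid\mc{F}^\sigma]$ and $\Sigma=\Cov(x_t^s\mid\mc{F}^\sigma)$ satisfy $\E\|\Sigma\|\to0$ and $\Var(|m|^2)\to0$ along this sequence.
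\end{lem}
\begin{proof}
Write $x=x_t^s$ and $Z=Z_t^s$. We vary only the entry $\sigma_{t,s}$, and write $\phi(\cdot)$ for $\phi_{t,s}^N$ as a function of it. By monotonicity, \eqref{eqn:regular} also holds for such variations.

The standard formula for the derivative of the mean square error in a Gaussian channel reads $\phi'=N\E\|\Sigma\|_F^2$. Since $0\leq\phi\leq1$, we can raise $\sigma_{t,s}$ by at most $h$ so that the new conditional mean $m'$ and covariance $\Sigma'$ satisfy $\E\|\Sigma'\|_F^2\leq1/(Nh)$. Couple the observations so that the new ones refine the old. Then $\Sigma=\E[\Sigma'\mid\mc{F}^\sigma]+\Cov(m'\mid\mc{F}^\sigma)$, so
\[
    \E\|\Sigma\|\leq(Nh)^{-1/2}+\phi(\sigma_{t,s}+h)-\phi(\sigma_{t,s}).
\]
This proves the first claim.

For the second, consider the free energy of the posterior,
\[
    F=\frac1N\log\int\exp\Big(\sum_{t',s'}\big\langle\sqrt{N\sigma_{t',s'}}\,Z_{t'}^{s'}+N\sigma_{t',s'}x_{t'}^{s'},\,x_{t'}^{s'}(v)\big\rangle\Big)\mu_G(\diff v).
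\]
We first show that $\Var F=O(1/N)$. The log-density of $\pi_G$ at any frame is $O(\sqrt N)$-Lipschitz in $G$. The same holds for $\mu_G$, which is an average of the measures $\pi_{\rho G+w}$ over an independent Gaussian $w$. So for fixed $u$, the function $F$ is $O(N^{-1/2})$-Lipschitz in $G'$, $G''$ and the noise. Given $u$, the law of these variables has density proportional to $\exp(\beta\mc{H}_{G'}(u)-\log\mc{Z}(G'))$ with respect to the standard Gaussian measure. The exponent is concave in $G'$, so the Brascamp--Lieb inequality \cite{BL} gives $\Var(F\mid u)=O(1/N)$. Finally $\E[F\mid u]$ is constant, because $\mc{O}$ acts transitively on $\mc{U}$ and preserves both $F$ and the joint law.

Now view $F$ as a function of $b=\sqrt{\sigma_{t,s}}$. Then
\[
    F'(b)=N^{-1/2}\ip{Z,m}+2b\ip{x,m},\qquad F''(b)\geq2\ip{x,m}\geq-2.
\]
The Jacobian of $m$ in $Z$ is $b\sqrt N\,\Sigma$, and $\Tr\Sigma=1-|m|^2$. Integration by parts in $Z$ gives $\E F'(b)=b(1+\phi(b^2))$. Since $F(b)+b^2$ is convex, comparison with difference quotients yields
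\[
    \E|F'(b)-\E F'(b)|\leq\E F'(b+h)-\E F'(b-h)+4h+O\big(h^{-1}N^{-1/2}\big).
\]
By \eqref{eqn:regular}, the left side tends to zero. Let $\chi=|m|^2-\E|m|^2$, so that $|\chi|\leq1$ and $\nabla_Z\chi=2b\sqrt N\,\Sigma m$. Integration by parts, and conditioning on $\mc{F}^\sigma$, give respectively
\[
    N^{-1/2}\E[\chi\ip{Z,m}]=-b\Var(|m|^2)+2b\,\E\ip{m,\Sigma m},\qquad\E[\chi\ip{x,m}]=\Var(|m|^2).
\]
Therefore $b\Var(|m|^2)\leq\E[\chi F'(b)]\leq\E|F'(b)-\E F'(b)|\to0$.
\end{proof}

\subsection{Proof of the upper bound.}

\begin{prop}
\label{prop:cyclic}
There is $K=K(\xi,\lambda)$ such that, for every filter $a$ and every $\epsilon\in(0,1)$, all sufficiently large powers of two $n$ satisfy
\[
    \limsup_{N\to\infty}\frac1{nN}\E\max_{\mc{U}}\mc{H}_G\leq\ALG(0)+K\sqrt{\delta_a+\epsilon}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: Parameters.} Take $\beta,\rho$ from Lemma \ref{lem:gibbs} and $c_*$ from Lemma \ref{lem:information}, and let $\tau=\epsilon^{-2}$. None of these depends on $n$. Let $n>2L+1$ be a power of two with $r\tau/\log_2n\leq c_*/2$. Pass to a sequence of $N$ that attains the limit superior.

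For $\tau_0>0$, consider weak and strong observations with independent standard Gaussian noises in $\R^N$,
\[
    Y_t^0=\sqrt{N\tau_0}\,x_t+Z_t^0,\qquad Y_t=\sqrt{N\tau}\,x_t+Z_t.
\]
Let $\mc{G}$ be generated by $G$ and $Y^0=(Y_t^0)_t$. For $B\subset\Z/n\Z$, let $\mc{F}_B$ be generated by $\mc{G}$ and $Y_B=(Y_t)_{t\in B}$. By sufficiency, conditioning on $\mc{F}_B$ is equivalent to conditioning on $\mc{F}^\sigma$ with $\sigma_{t,s}=\tau_0+\tau\one_{t\in B}$.

There are finitely many triples $(B,t,s)$, and for each of them $\phi_{t,s}^N(\sigma)$ is a bounded monotone function of $\tau_0$. By Helly's theorem we may assume that all these functions converge pointwise. Fix $\tau_0\in(0,c_*/r)$ at which all the limits are continuous. Then \eqref{eqn:regular} holds for every $(B,t,s)$, so Lemma \ref{lem:concentration} applies to every $\mc{F}_B$. Define
\[
    \varphi(k,j)=\lim_N\E\big|\E[x_{k+j}\mid\mc{F}_{\{1,\ldots,k\}}]\big|^2,
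\]
where the set is empty for $k=0$. By shift invariance, $\varphi(k,j)$ is also the value for the window $\{2,\ldots,k+1\}$ and the target $k+1+j$. Using also $|x_{t+1}-x_t|=\delta_a$ and $|x_t|=\sqrt r$, we get
\begin{equation}
\label{eqn:phi}
    e(k,j):=\varphi(k+1,j)-\varphi(k,j)\geq0,\qquad|\varphi(k,j)-\varphi(k,j-1)|\leq2\sqrt r\,\delta_a.
\end{equation}

\emph{Step 2: A scale at which adjacent blocks share little information.} Let $\mc{I}(\ell)=I(u;Y_{\{1,\ldots,\ell\}}\mid\mc{G})$. Comparing the observations with pure noise gives
\[
    \mc{I}(1)\leq rN\tau/2,\qquad I(u;Y^0\mid G)\leq rnN\tau_0/2\leq c_*nN/2.
\]
The differences $\mc{I}(\ell)/\ell-\mc{I}(2\ell)/(2\ell)$, for $\ell=1,2,4,\ldots,n/2$, sum to at most $\mc{I}(1)$. So one of these $\ell$ satisfies
\begin{equation}
\label{eqn:scale}
    2\mc{I}(\ell)-\mc{I}(2\ell)\leq\frac{r\tau\ell N}{\log_2n}\leq\frac{c_*\ell N}2.
\end{equation}
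Along a further subsequence, $\ell$ does not depend on $N$. Cut $\Z/n\Z$ into the blocks $B_i=\{i\ell+1,\ldots,(i+1)\ell\}$, with $i$ taken modulo $n/\ell$. Observations on disjoint blocks are independent given $u$ and $\mc{G}$. By this and shift invariance, the left side of \eqref{eqn:scale} equals $I(Y_{B_{i-1}};Y_{B_i}\mid\mc{G})$ for every $i$.

\emph{Step 3: At this scale, a block does not predict the next one.} We claim that
\begin{equation}
\label{eqn:localized}
    \frac1\ell\sum_{j=1}^\ell\varphi(\ell,j)\leq2\sqrt r\,\epsilon.
\end{equation}
For each $i$, draw $W_i$ from the conditional law of $Y_{B_{i-1}}$ given $(G,Y^0,Y_{B_i})$, using fresh independent randomness. Thus
\begin{equation}
\label{eqn:samelaw}
    (G,Y^0,Y_{B_i},W_i)\overset{d}{=}(G,Y^0,Y_{B_i},Y_{B_{i-1}}).
\end{equation}
Given $\mc{G}$, the family $(W_i)_i$ is the output of a product channel with input $(Y_{B_i})_i$. By data processing and \eqref{eqn:scale},
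\[
    I(u;(W_i)_i\mid\mc{G})\leq\sum_iI(Y_{B_i};W_i\mid\mc{G})\leq c_*nN/2.
\]
So Lemma \ref{lem:information} applies to $W=(Y^0,(W_i)_i)$.

For $t\in B_i$, let $m_t=\E[x_t\mid\mc{F}_{B_{i-1}}]$. This is a function of $(G,Y^0,Y_{B_{i-1}})$. Let $\hat m_t$ be the same function of $(G,Y^0,W_i)$. Since $Z_t$ is independent of $m_t$, and by \eqref{eqn:samelaw},
\[
    \E|m_t|^2=\frac{\E\ip{m_t,Y_t}}{\sqrt{N\tau}}=\frac{\E\ip{\hat m_t,Y_t}}{\sqrt{N\tau}}\leq\sqrt r\,\E\big|\E[x_t\mid G,W]\big|+\sqrt{r/\tau}.
\]
In the last step we used that $\hat m_t$ is a function of $(G,W)$ of norm at most $\sqrt r$, and that $\E|Z_t|\leq\sqrt N$. Averaging over $t$ and applying Lemma \ref{lem:information} proves \eqref{eqn:localized}.

\emph{Step 4: A martingale without jumps.} By \eqref{eqn:phi} and \eqref{eqn:localized},
\[
    \sum_{t=1}^\ell\sum_{k=0}^{t-1}e(k,t-k)\leq\sum_{j=1}^\ell\sum_{k=0}^{\ell-1}e(k,j)\leq\sum_{j=1}^\ell\varphi(\ell,j)\leq2\sqrt r\,\epsilon\ell.
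\]
So there is $t\in\{1,\ldots,\ell\}$ with $e(k,t-k)\leq2\sqrt r\,\epsilon$ for all $0\leq k<t$. Consider $x_t$ with the filtration $\mc{F}_\emptyset\subset\mc{F}_{\{1\}}\subset\cdots\subset\mc{F}_{\{1,\ldots,t\}}$, followed by the full $\sigma$-field. By Step 1, the convergence hypotheses of Lemma \ref{lem:martingale} hold, and $|q^{(k)}|_1=\varphi(k,t-k)$ for $k\leq t$. The vectors $q^{(k)}$ are coordinatewise nondecreasing, so it suffices to bound the increments of their $\ell^1$ norms.

The initial value $\varphi(0,t)$ equals $\varphi(0,j)\leq\varphi(\ell,j)$ for every $j$, so it is at most $2\sqrt r\,\epsilon$. For $k<t$, \eqref{eqn:phi} gives
\[
    \varphi(k+1,t-k-1)-\varphi(k,t-k)\leq2\sqrt r\,\delta_a+e(k,t-k)\leq2\sqrt r(\delta_a+\epsilon).
\]
The last increment $r-\varphi(t,0)$ is a limiting mean square error. The estimator $Y_t/\sqrt{N\tau}$ shows that it is at most $1/\tau=\epsilon^2$. Hence Lemma \ref{lem:martingale} applies with $\omega=2\sqrt r(\delta_a+\epsilon)$, and Lemma \ref{lem:gibbs} completes the proof.
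\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
First let $q=0$. Let $(w_j^s)_{j\in\Z}$ be the Fourier coefficients of $\sqrt{f_s}$. They are real, and $C_s(k)=\sum_jw_j^sw_{j+k}^s$. Given $\epsilon\in(0,1)$, choose a filter with $\sum_{s,j}(a_j^s-w_j^s)^2\leq\epsilon^2$. Then $\delta_a\leq\delta+2\epsilon$.

Let $(z_1,\ldots,z_n)$ be any $C$-path. In species $s$, it has the same Gram matrix as the sequences $(w_{t-i}^s)_{i\in\Z}$ in $\ell^2(\Z)$. Adjoin the coordinate vectors with indices $1,\ldots,n$ to these sequences. Lemma \ref{lem:gram} then provides $u\in\mc{U}$ with $\ip{u_i^s,z_t^s}=w_{t-i}^s$ for $1\leq i,t\leq n$. For $L<t\leq n-L$ the sum defining $x_t(u)$ does not wrap around, so $|x_t(u)-z_t|\leq\epsilon$. By Proposition \ref{prop:cyclic}, all large powers of two $n$ satisfy
\[
    \mc{E}_n(C)\leq\ALG(0)+K\sqrt{\delta+3\epsilon}+K_0(\epsilon+4L/n).
\]
Let $n\to\infty$ and then $\epsilon\to0$.

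For general $q$, write $C^\circ=C-q$. By Lemma \ref{lem:gram}, every $C$-path has the form $z_t=m+y_t$, where
\begin{equation}
\label{eqn:band}
    m\in S(q),\qquad R(y_t,m)=0,\qquad R(y_t,y_{t'})=C^\circ(t-t').
\end{equation}
Put $H_m(y)=H(m+y)-H(m)-\ip{\nabla H(m),y}$. Let $F_n(m)$ be the maximum of $(nN)^{-1}\sum_tH_m(y_t)$ over all $(y_t)$ satisfying \eqref{eqn:band}. Then
\begin{equation}
\label{eqn:split}
    \frac1{nN}\sum_tH(z_t)\leq\frac1N\max_{S(q)}H+\kappa\Big|\frac1n\sum_ty_t\Big|+\sup_{S(q)}F_n.
\end{equation}
Here $|n^{-1}\sum_ty_t|^2=n^{-2}\sum_{s,t,t'}C_s^\circ(t-t')$, which tends to zero as $n\to\infty$.

For fixed $m$, the process $H_m$ on $\{y:R(y,m)=0\}$ has covariance $N\xi_q(R(y,y'))$, where $\xi_q(z)=\xi(q+z)-\xi(q)-\nabla\xi(q)\cdot z$. After dividing species $s$ by $\sqrt{1-q_s}$, it is a model of our form with mixture $\xi_q((\one-q)\odot z)$, up to the loss of at most one dimension per species. By a change of variables in the path $\Phi$, its algorithmic threshold is $\ALG(q)$. The rescaled $C^\circ$ belongs to $\mc{C}(0,K\delta)$. So the case already proved gives
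\[
    \lim_{n\to\infty}\limsup_{N\to\infty}\E F_n(m)\leq\ALG(q)+K\sqrt\delta.
\]
The process maximized in $F_n(m)$ has variance $v_n/N$, where $v_n=n^{-2}\sum_{t,t'}\xi_q(C^\circ(t-t'))\to0$. By \eqref{eqn:rotate}, $F_n$ is $K\kappa$-Lipschitz uniformly in $n$. Lemma \ref{lem:uniform} therefore gives the same bound with $\sup_{S(q)}F_n$ in place of $F_n(m)$. Inserting this in \eqref{eqn:split} proves (a). Parts (a) and (b) together give \eqref{eqn:main}.
\end{proof}

\subsection{Proofs of corollaries about dynamics and pure models.}

\begin{proof}[Proof of Corollary \ref{cor:dynamics}]
For $h>0$ let $C^h(k)=C(kh)$. Periodizing the spectral densities shows that $C^h\in\mc{C}(q,\delta_h)$, where $\delta_h\to0$ as $h\to0$ because $C$ is continuous. Fix $n$. By Lemma \ref{lem:gram}, the tuple $(X_N(h),\ldots,X_N(nh))$ is within $o(1)$ of a $C^h$-path, in probability. By \eqref{eqn:kappa}, $E\leq\mc{E}_n(C^h)$. Let $n\to\infty$, apply Theorem \ref{thm:main}(a), and let $h\to0$.
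\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
Suppose that $\xi(q)=\theta^2$. By homogeneity,
\[
    \GS(q)=\theta E_0,\qquad g(q\odot z,q\odot d)=\theta g(z,d).
\]
If $\Phi$ runs from $0$ to $\one$, then $q\odot\Phi$ runs from $0$ to $q$ and has $\theta$ times its integral. Following it by a path from $q$ to $\one$ shows that $\theta E_\infty+\ALG(q)\leq E_\infty$. This gives the upper bound, which is attained at $q=0$ when $\theta=0$.

For $\theta>0$, take $\Phi$ from $0$ to $\one$ with integral greater than $E_\infty-\epsilon$. After mixing in a small multiple of the straight path, we may assume that all its coordinates are strictly increasing. It passes through a point $q\in(0,1)^r$ with $\xi(q)=\theta^2$. By the scaling above, the part of $\Phi$ before $q$ contributes at most $\theta E_\infty$. Hence $\ALG(q)\geq(1-\theta)E_\infty-\epsilon$. For one species the only choice is $q=\theta^{2/p}$, and $E_0>E_\infty$ when $p\geq3$ \cite{ABC}. The last claim then follows from Corollary \ref{cor:dynamics}.
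\end{proof}

\begin{rem}
\label{rem:restriction}
We comment on the two hypotheses in Definition \ref{defn:steady}. The spectral density is used to close the path into a loop at small cost, and we expect that $C(k)\to q$ would suffice. Stationarity is used in a more serious way, in \eqref{eqn:phi}, to trade a move of the observation window for a move of the target. For a path whose shape varies with time, the front could stop at some places and jump over others. Our results say that a path which forgets its past beyond the threshold cannot be steady. They do not say that no such path exists, and we do not know whether the level sets of a pure model percolate beyond $E_\infty$.
\end{rem}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\bibitem{AGZ} G.~W. Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
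\bibitem{ABC} A.~Auffinger, G.~Ben Arous, and J.~\v{C}ern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{Bar} J.~Barbier. Overlap matrix concentration in optimal Bayesian inference. \emph{Inf. Inference} 10, 2021.
\bibitem{BBK} L.~Berthier, J.-L. Barrat, and J.~Kurchan. A two-time-scale, two-temperature scenario for nonlinear rheology. \emph{Phys. Rev. E} 61, 2000.
\bibitem{BCHIM} J.~Boursier, H.-B. Chen, F.-H. Ho, V.~Issa, and J.-C. Mourrat. Free energy of non-convex vector spin glasses. arXiv:2610.18744.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{CCM} F.~Camilli, P.~Contucci, and E.~Mingione. Interpolation is all you need: mean-field spin-glasses beyond convexity. arXiv:2612.24240.
\bibitem{Cha} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.
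\bibitem{CM} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710.
\bibitem{CK} L.~F. Cugliandolo and J.~Kurchan. Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model. \emph{Phys. Rev. Lett.} 71, 1993.
\bibitem{CKLP} L.~F. Cugliandolo, J.~Kurchan, P.~Le Doussal, and L.~Peliti. Glassy behaviour in disordered systems with nonrelaxational dynamics. \emph{Phys. Rev. Lett.} 78, 1997.
\bibitem{AMS} A.~El Alaoui, A.~Montanari, and M.~Sellke. Optimization of mean-field spin glasses. \emph{Ann. Probab.} 49, 2021.
\bibitem{Eld} R.~Eldan. A simple approach to chaos for $p$-spin models. \emph{J. Stat. Phys.} 181, 2020.
\bibitem{HMU} S.~H. Hassani, N.~Macris, and R.~Urbanke. Chains of mean field models. arXiv:1105.0807.
\bibitem{HS21} B.~Huang and M.~Sellke. Tight Lipschitz hardness for optimizing mean field spin glasses. arXiv:2110.07847.
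\bibitem{HS23} B.~Huang and M.~Sellke. Algorithmic threshold for multi-species spherical spin glasses. arXiv:2303.12172.
\bibitem{KD} J.~Kent-Dobias. Very persistent random walkers reveal transitions in landscape topology. arXiv:2505.16653.
\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{KL} J.~Kurchan and L.~Laloux. Phase space geometry and slow dynamics. \emph{J. Phys. A} 29, 1996.
\bibitem{McK} B.~McKenna. Complexity of bipartite spherical spin glasses. arXiv:2105.05043.
\bibitem{Sel} M.~Sellke. The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses. \emph{Comm. Pure Appl. Math.} 77, 2024.
\bibitem{Sub18} E.~Subag. Free energy landscapes in spherical spin glasses. arXiv:1804.10576.
\bibitem{Sub21} E.~Subag. Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} 74, 2021.
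\bibitem{Tal} M.~Talagrand. \emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.
\end{thebibliography}

\end{document}
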